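\documentclass[a4paper,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sS}{{\mathbb{S}^1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the area preserving elastic flow]{The area preserving elastic flow:\\ A short proof of existence and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

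\begin{abstract}
We give a short proof of L.~Langer's theorem that the sixth order area preserving elastic flow of closed planar curves exists for all times and, if the length is penalized, converges smoothly. Existence, uniqueness and all derivative bounds come from one Duhamel formula. Convergence is reduced, by shooting for an ordinary differential equation, to the classical \L ojasiewicz inequality in $\RR^8$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed wire in the plane, represented by a smooth regular curve $\gamma\colon\sS\to\RR^2$, where $\sS=\RR/\ZZ$. Identifying $\RR^2$ with $\CC$, we write $s$ for arclength, $\tau=\partial_s\gamma$ for the unit tangent, $\nu=i\tau$ for the normal and $\kappa=\partial_s^2\gamma=k\nu$ for the curvature vector. For $\lambda\geq0$, the length, the signed area and the penalized elastic energy of the wire are
\[
\sL(\gamma)=\int_\sS\dd s,\qquad
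\sA(\gamma)=-\frac12\int_\sS\langle\gamma,\nu\rangle\dd s,\qquad
\sE_\lambda(\gamma)=\frac12\int_\sS k^2\dd s+\lambda\sL(\gamma).
\]
The $L^2$-gradient of $\sE_\lambda$ is $F\nu$, with
\[
F=F_\gamma:=\partial_s^2k+\tfrac12k^3-\lambda k .
\]

Global existence and subconvergence of the $L^2$-gradient flow go back to Polden \cite{P96} and to Dziuk, Kuwert, and Sch\"atzle \cite{DKS02}. Full convergence is usually obtained from a \L ojasiewicz--Simon inequality \cite{S83}, as in \cite{DPS16}. Concise versions of this argument are due to Mantegazza and Pozzetta \cite{MP21} and to Rupp and Spener \cite{RS24}. The area can be kept fixed by a nonlocal Lagrange multiplier, see Okabe \cite{O07} and the recent work of Hauser, Scharrer, and West \cite{HSW26}. In \cite{L24}, Langer introduced a local alternative, the $H^{-1}$-gradient flow
\begin{equation}\label{eq:ivp}
\begin{cases}
\langle\partial_t\gamma,\nu\rangle=\partial_s^2F\quad&\text{in }(0,T)\times\sS,\\
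\gamma(0,\cdot)=\gamma_0&\text{on }\sS.
\end{cases}
\end{equation}
In the vector notation of \cite{L24}, the equation reads $\partial_t^\perp\gamma=\nabla_s^2(\nabla_s^2\kappa+\frac12|\kappa|^2\kappa-\lambda\kappa)$.

Solutions are always understood to be smooth on $[0,T)\times\sS$ and to consist of regular curves. A global solution $\gamma$ is \emph{geometrically unique} if every solution has the form $\gamma(t,\Psi(t,\cdot))$ on its interval of existence, for a smooth family of diffeomorphisms $\Psi(t,\cdot)$ of $\sS$. A smooth regular closed curve is \emph{stationary} if $\partial_s^2F=0$, that is, if $F$ is constant. The purpose of this article is to give a simple proof of the main result of \cite{L24}.

\begin{thm}[{Global existence and convergence, \cite[Theorem 1.1]{L24}}]\label{thm:main}
Let $\gamma_0\colon\sS\to\RR^2$ be a smooth regular curve and let $\lambda\geq0$. Then \eqref{eq:ivp} has a geometrically unique solution $\gamma\colon[0,\infty)\times\sS\to\RR^2$. If $\lambda>0$, there is a smooth family of diffeomorphisms $\Phi(t,\cdot)$ of $\sS$ such that, as $t\to\infty$, $\gamma(t,\Phi(t,\cdot))$ converges smoothly to a stationary curve $\gamma_\infty$ with the same signed area and rotation index as $\gamma_0$.
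\end{thm}

The area and the rotation index are arbitrary, and no translations are needed for the convergence.

The proof in \cite{L24} has three parts. Existence rests on Schauder theory for normal graphs and on integral estimates for all derivatives of the curvature. A constrained \L ojasiewicz--Simon inequality is then deduced from an abstract theorem of Rupp \cite{R20}, which requires analyticity in Banach spaces and a Fredholm property of the second variation. Finally, the flow is restarted as a graph over a limit curve and is shown to stay near that curve, by comparing curve-dependent $H^{-1}$-norms with a fixed norm. We replace these parts as follows.

First, in constant speed parametrization and after a change of time, the rescaled curvature solves a semilinear equation with principal part $\partial_x^6$. Duhamel's formula gives local existence, uniqueness and smoothness. Together with a single estimate for the nonlinearity (Lemma \ref{lem:N}), it also gives global existence and the bounds on all derivatives.

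Second, and this is the main point, the equation $F=\mathrm{const}$ is an analytic ordinary differential equation. By Gronwall's lemma, a curve on which $F$ is constant up to an error $\varepsilon$ is $O(\varepsilon)$-close to the exact solution with the same initial values. Closing up these exact solutions by a linear correction, we obtain an analytic function of eight variables whose \L ojasiewicz inequality implies the one we need. The second variation plays no role.

Third, the derivative bounds allow us to estimate the velocity in $L^2$ by a power of $\norm{\partial_sF}_{L^2}$ that is arbitrarily close to one. This is enough to make the velocity integrable in time, so neither $H^{-1}$-norms nor a restart of the flow are needed.

Several ingredients are borrowed. The estimates in Section \ref{sec:basic} are those of \cite[Sections 3 and 5.2]{L24}, and we include their proofs. Describing a moving curve by its length and tangent angle in order to get a constant coefficient principal part is the method of Hou, Lowengrub, and Shelley \cite{HLS94}, and the semigroup arguments are standard, see \cite[Chapter 3]{H81}. Comparing the energy, up to a quadratic error, with an analytic function of finitely many variables is Simon's idea \cite{S83}. He constructs this function by a Lyapunov--Schmidt reduction; we are not aware of an earlier construction by shooting. A gradient inequality on constant speed curves was used by Okabe and Schrader \cite{OS21}. Making such an inequality uniform along a precompact orbit is classical, see \cite{HJ15}. Giving up a little of the exponent to reach a stronger norm is a device we take from Haslhofer and M\"uller's work on Ricci flow \cite{HM14}, who refer to a related argument of Sun and Wang \cite{SW15}.

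Apart from textbook facts, the only result we use without proof is the finite dimensional \L ojasiewicz inequality (Theorem \ref{thm:classical}), on which the earlier proof depends as well.

The article is organized in the order of the proof. Section \ref{sec:basic} treats the evolution of area, energy and length. Short time existence is shown in Section \ref{sec:short}, global existence in Section \ref{sec:global}, and convergence in Section \ref{sec:conv}.

\section{Basic properties of the flow}\label{sec:basic}

For a regular curve $\gamma\in C^4(\sS;\RR^2)$ and $Y\in C^4(\sS;\RR^2)$ with normal component $V=\langle Y,\nu\rangle$, the classical first variation formulas are
\begin{equation}\label{eq:var}
\sL'(\gamma)Y=-\int_\sS kV\dd s,\qquad
\sA'(\gamma)Y=-\int_\sS V\dd s,\qquad
\sE_\lambda'(\gamma)Y=\int_\sS FV\dd s.
\end{equation}
Along a solution of \eqref{eq:ivp} we have $V=\partial_s^2F$, and therefore
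\begin{equation}\label{eq:decay}
\ddt\sA(\gamma)=0,\qquad
\ddt\sE_\lambda(\gamma)=-\sD(\gamma)^2,\qquad\text{where }\ \sD(\gamma):=\norm{\partial_sF}_{L^2(\mathrm ds)}.
\end{equation}
The rotation index is constant as well, since it is a continuous integer valued function of time.

\begin{lem}\label{lem:length}
Let $\gamma$ solve \eqref{eq:ivp}, and set $L(t)=\sL(\gamma(t))$ and $E_0=\sE_\lambda(\gamma_0)$. Then
\[
2\pi^2/E_0\leq L(t)\leq L(0)+C(E_0)\,t\qquad\text{and}\qquad\lambda L(t)\leq E_0 .
\]
\end{lem}

\begin{proof}
Write $\norm{\cdot}$ for the norm of $L^2(\mathrm ds)$. By \eqref{eq:decay}, $\norm k^2\leq2E_0$ and $\lambda L\leq E_0$. Fenchel's inequality $2\pi\leq\int|k|\dd s\leq L^{1/2}\norm k$ gives the lower bound. Since $\partial_sk$ has a zero and $\norm{\partial_sk}^2\leq\norm k\norm{\partial_s^2k}$, we have $\max|\partial_sk|^2\leq2\norm{\partial_sk}\norm{\partial_s^2k}\leq2\norm k^{1/2}\norm{\partial_s^2k}^{3/2}$. Thus \eqref{eq:var}, integration by parts and Young's inequality yield
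\begin{align*}
\dot L&=-\norm{\partial_s^2k}^2+\frac32\int_\sS k^2(\partial_sk)^2\dd s-\lambda\norm{\partial_sk}^2\\
&\leq-\norm{\partial_s^2k}^2+3\norm k^{5/2}\norm{\partial_s^2k}^{3/2}\leq C\norm k^{10}.\qedhere
\end{align*}
\end{proof}

\section{Short time existence}\label{sec:short}

\subsection{Reduction to a semilinear equation}

We decompose the velocity as $\partial_t\gamma=V\nu+h\tau$ and call a solution \emph{normalized} if $|\partial_x\gamma(t,x)|=L(t)$ and $h(t,0)=0$ for all $t$ and $x$.

Every solution can be normalized. Indeed, regard $\gamma$ as periodic in $x\in\RR$, let $\xi\colon[0,T)\to\RR$ solve $\dot\xi=-(h/|\partial_x\gamma|)(t,\xi)$ with $\xi(0)=0$, and define a smooth family of diffeomorphisms by
\[
\int_{\xi(t)}^{\Phi(t,x)}|\partial_x\gamma(t,x')|\dd x'=xL(t).
\]
Then $\gamma(t,\Phi(t,\cdot))$ has constant speed and still satisfies the flow equation, because reparametrizing only adds a tangential term to the velocity. Its tangential velocity at $x=0$ is $h+\dot\xi\,|\partial_x\gamma|=0$. Note that $\Phi(0,\cdot)$ depends only on $\gamma_0$. Consequently, to prove Theorem \ref{thm:main} we may assume that $\partial_x\gamma_0=L_0e^{i\theta_0}$ with a constant $L_0>0$ and a smooth $\theta_0\colon\RR\to\RR$, and it suffices to prove existence, uniqueness and convergence for normalized solutions.

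For a normalized solution we write $\partial_x\gamma=Le^{i\theta}$ with $\theta(0,\cdot)=\theta_0$. Our unknowns will be $L$ and the periodic function $u:=\partial_x\theta=Lk$. We put $u_0:=\partial_x\theta_0$ and
\[
v:=\partial_x^2\big(\partial_x^2u+\tfrac12u^3-\lambda L^2u\big),\qquad
I(g)(x):=\int_0^xg\dd x'-x\int_0^1g\dd x' .
\]
If $g$ is periodic, then so is $I(g)$, and $\norm{I(g)}_{C^0}\leq2\norm g_{L^1}$.

\begin{lem}\label{lem:equiv}
The map $\gamma\mapsto(u,L)$ is a bijection from the normalized solutions of \eqref{eq:ivp} on $[0,T)$ to the smooth solutions $u\colon[0,T)\times\sS\to\RR$, $L\colon[0,T)\to(0,\infty)$ of
\begin{equation}\label{eq:uL}
L^6\partial_tu=\partial_x\big(\partial_xv+uI(uv)\big),\qquad
L^6\partial_t\log L=-\int_0^1uv\dd x,\qquad (u,L)|_{t=0}=(u_0,L_0).
\end{equation}
\end{lem}

\begin{proof}
With $u=\partial_x\theta$, the identity $\partial_t(Le^{i\theta})=\partial_x\big((h+iV)e^{i\theta}\big)$ is equivalent to
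\begin{equation}\label{eq:compat}
\dot L=\partial_xh-uV,\qquad L\,\partial_t\theta=\partial_xV+uh.
\end{equation}
For a normalized solution this identity holds, since both sides equal $\partial_t\partial_x\gamma$. Integrating the first equation over $\sS$ gives $\dot L=-\int_0^1uV\dd x$. Using $k=u/L$ and $h(t,0)=0$, we find
\begin{equation}\label{eq:Vh}
V=\partial_s^2F=L^{-5}v,\qquad h=I(uV).
\end{equation}
Differentiating the second equation of \eqref{eq:compat} in $x$, we arrive at \eqref{eq:uL}. The curve is recovered from $(u,L)$ by
\begin{equation}\label{eq:recover}
\theta=\theta_0+\int_0^tL^{-1}(\partial_xV+uh)\dd t',\qquad
\gamma=\gamma_0+\int_0^t(h+iV)e^{i\theta}\dd t'.
\end{equation}

Conversely, given a solution of \eqref{eq:uL}, set $V=L^{-5}v$ and $h=I(uV)$, and define $\theta$ and $\gamma$ by \eqref{eq:recover}. Then $e^{i\theta}$ and $\gamma$ are periodic in $x$, so the curves are closed. By \eqref{eq:uL}, we have $\partial_x\theta=u$ and \eqref{eq:compat}. Hence $\partial_t(\partial_x\gamma-Le^{i\theta})=0$, and so $\partial_x\gamma=Le^{i\theta}$. It follows that $k=u/L$ and $\langle\partial_t\gamma,\nu\rangle=L^{-5}v=\partial_s^2F$. Thus $\gamma$ is a normalized solution.
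\end{proof}

In the time variable $\sigma=\int_0^tL^{-6}\dd t'$, with inverse $t=\int_0^\sigma L^6\dd\sigma'$, system \eqref{eq:uL} is equivalent to
\begin{equation}\label{eq:semi}
\partial_\sigma u=(\partial_x^6-1)u+N(u,L),\qquad
\partial_\sigma\log L=-\int_0^1uv\dd x,\qquad(u,L)|_{\sigma=0}=(u_0,L_0),
\end{equation}
where
\[
N(u,L):=u+\partial_x^4\big(\tfrac12u^3-\lambda L^2u\big)+\partial_x\big(uI(uv)\big).
\]
We have added and subtracted $u$ to make the linear part exponentially decaying.

\subsection{The semilinear problem}

Let $\mu_j=1+(2\pi j)^6$ for $j\in\ZZ$. On the Sobolev space $H^r=H^r(\sS)$, $r\geq0$, we use the norm $\norm g_r^2=\sum_j\mu_j^{r/3}|g_j|^2$, where $g_j$ are the Fourier coefficients of $g$. In particular, $\norm\cdot_0$ is the norm of $L^2(\mathrm dx)$. H\"older's inequality and the fundamental theorem of calculus give
\begin{equation}\label{eq:interp}
\norm g_r\leq\norm g_0^{1-r/R}\norm g_R^{r/R}\quad(0\leq r\leq R),\qquad
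\norm g_{C^0}^2\leq3\norm g_0\norm g_1 .
\end{equation}
The contraction semigroup $S(\sigma)$ generated by $\partial_x^6-1$ multiplies $g_j$ by $e^{-\sigma\mu_j}$. Since $\mu_j\geq1$,
\begin{equation}\label{eq:smoothing}
\norm{S(\sigma)g}_{r+\beta}\leq C(\beta)\,\sigma^{-\beta/6}e^{-\sigma/2}\norm g_r\qquad(\sigma>0,\ \beta\geq0).
\end{equation}
The integral form of \eqref{eq:semi} is
\begin{equation}\label{eq:duhamel}
\begin{split}
u(\sigma)&=S(\sigma)u_0+\int_0^\sigma S(\sigma-\sigma')N(u,L)(\sigma')\dd\sigma',\\
\log L(\sigma)&=\log L_0-\int_0^\sigma\!\!\int_0^1uv\dd x\dd\sigma'.
\end{split}
\end{equation}
For $\beta<6$, the factor in \eqref{eq:smoothing} is integrable over $(0,\infty)$. A solution of \eqref{eq:duhamel} on $[0,b]$ thus satisfies
\begin{equation}\label{eq:gain}
\sup_{[0,b]}\norm u_{r+\beta}\leq\norm{u_0}_{r+\beta}+C(\beta)\sup_{[0,b]}\norm{N(u,L)}_r\qquad(0\leq\beta<6),
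\end{equation}
with a constant that does not depend on $b$.

\begin{prop}\label{prop:local}
Problem \eqref{eq:semi} has a smooth solution on an interval $[0,\sigma^*)$, $0<\sigma^*\leq\infty$, of which every smooth solution is a restriction. If $\norm u_4+|\log L|$ is bounded on $[0,\sigma^*)$, then $\sigma^*=\infty$ and $\norm u_m$ is bounded on $[0,\infty)$ for every $m\in\NN$.
\end{prop}

\begin{proof}
\textit{Step 1: The nonlinearity.}
Let $m\in\NN_0$ and recall that $H^r$ is an algebra for $r\geq1$. If $u\in H^{m+4}$, then $v$ and $uv$ lie in $H^m$, and $uI(uv)$ lies in $H^{m+1}$. Accordingly, $N$ and $\int_0^1uv\dd x$ are sums of bounded multilinear expressions in $u$ and $L^2$. As functions of $(u,\log L)\in H^{m+4}\times\RR$, with values in $H^m$ and $\RR$, they are therefore smooth, and they are bounded and Lipschitz on bounded sets.
\smallskip

\textit{Step 2: Existence and uniqueness.}
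Let $X=H^4\times\RR$, and consider any initial value $(u_0,\log L_0)\in X$ of norm at most $R$. On the closed ball of radius $R+1$ in $C([0,\delta];X)$, the integral terms in \eqref{eq:duhamel} have norm and Lipschitz constant at most $C(R)(\delta^{1/3}+\delta)$. This follows from Step 1 with $m=0$ and from \eqref{eq:smoothing} with $r=0$, $\beta=4$. For $\delta\leq\delta(R)$, the contraction principle gives exactly one solution in this ball. By continuation, \eqref{eq:duhamel} has a unique maximal solution in $C([0,\sigma^*);X)$. Since the time step depends only on $R$, we have $\sigma^*=\infty$ if this solution is bounded in $X$.
\smallskip

\textit{Step 3: Regularity.}
By Step 1 and \eqref{eq:gain} with $r=m$, $\beta=5$, a bound for $\norm u_{m+4}+|\log L|$ on $[0,b]$ implies a bound for $\norm u_{m+5}$ on $[0,b]$, with no further dependence on $b$. Induction gives the asserted bounds. It also shows that every $\norm u_m$ is bounded on compact subintervals of $[0,\sigma^*)$, so that $u\in C([0,\sigma^*);H^m)$ for all $m$ by \eqref{eq:interp}. Hence \eqref{eq:semi} holds in every $H^m$, and differentiating it repeatedly in $\sigma$ shows that $(u,L)$ is smooth up to $\sigma=0$.
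\end{proof}

By Lemma \ref{lem:equiv}, we obtain a normalized solution $\gamma$ of \eqref{eq:ivp} on $[0,T)$, where
\begin{equation}\label{eq:T}
T=\int_0^{\sigma^*}L^6\dd\sigma,
\end{equation}
and every normalized solution is a restriction of it. This settles geometric uniqueness.

\section{Global existence}\label{sec:global}

Energy and length control $\norm u_0$. Under such a bound, the nonlinearity grows only linearly in $H^5$.

\begin{lem}\label{lem:N}
If $u\in H^5$, $L>0$ and $\norm u_0+L\leq K$, then $\norm{N(u,L)}_0\leq C(K,\lambda)\,(1+\norm u_5)$.
\end{lem}

\begin{proof}
Let $M=(1+\norm u_5)^{1/5}\geq1$. By \eqref{eq:interp}, $\norm{\partial_x^ju}_0\leq CM^j$ and $\norm{\partial_x^ju}_{C^0}\leq CM^{j+1/2}$ for $0\leq j\leq4$. Using the product rule and estimating two of the three factors in $C^0$, we get $\norm{\partial_x^j(u^3)}_0\leq CM^{j+1}$ for $j\leq4$. This bounds the first two terms of $N$ by $CM^5$ and shows that $\norm v_0\leq CM^4$. For the last term,
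\[
\norm{\partial_x(uI(uv))}_0\leq2\norm{\partial_xu}_0\norm u_0\norm v_0+\norm u_{C^0}^2\norm v_0\leq CM^5.\qedhere
\]
\end{proof}

\begin{thm}[Global existence]\label{thm:global}
For every $\lambda\geq0$, the normalized solution $\gamma$ exists on $[0,\infty)$. If $\lambda>0$, then $|\log L|$, $\norm u_m$ and $\norm{\partial_x\gamma}_m$ are bounded on $[0,\infty)$ for every $m\in\NN$.
\end{thm}

\begin{proof}
Suppose that $T<\infty$ or $\lambda>0$. In both cases, Lemma \ref{lem:length} shows that $|\log L|$ is bounded on $[0,T)$, and then so is $\norm u_0^2=L\int k^2\dd s\leq2LE_0$. For $b<\sigma^*$, let $Q$ be the supremum of $\norm u_{11/2}$ over $0\leq\sigma\leq b$, which is finite. By \eqref{eq:gain} with $r=0$, $\beta=11/2$, Lemma \ref{lem:N} and \eqref{eq:interp},
\[
Q\leq C+C\sup_{[0,b]}\norm u_5\leq C+CQ^{10/11},
\]
with $C$ independent of $b$. Hence $\norm u_4\leq\norm u_{11/2}$ is bounded on $[0,\sigma^*)$. By Proposition \ref{prop:local}, $\sigma^*=\infty$ and all $\norm u_m$ are bounded. Since $L$ is bounded below, \eqref{eq:T} gives $T=\infty$. In particular, the case $T<\infty$ does not occur. The bounds on $\partial_x\gamma=Le^{i\theta}$ follow from those on $L$ and $u=\partial_x\theta$.
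\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{Almost stationary curves}\label{subsec:shoot}

For a smooth closed curve $\gamma$ of constant speed $L>0$, let
\[
z(\gamma):=\big(\gamma(0),\tau(0),k(0),\partial_sk(0),L,F(0)\big)\in\CC^2\times\RR^4=\RR^8,\qquad
\varepsilon(\gamma):=\norm{F-F(0)}_{C^0}.
\]
Both quantities are continuous with respect to the $C^4$-norm, and
\begin{equation}\label{eq:epsD}
\varepsilon(\gamma)\leq\int_\sS|\partial_sF|\dd s\leq L^{1/2}\sD(\gamma).
\end{equation}
The next lemma says that $z(\gamma)$ determines $\gamma$ up to an error of order $\varepsilon(\gamma)$.

\begin{lem}\label{lem:shoot}
Let $\hat\gamma$ be a stationary curve of constant speed and let $\hat z=z(\hat\gamma)$. There are an open neighborhood $Z\subset\RR^8$ of $\hat z$, closed curves $\zeta_z\in C^4(\sS;\RR^2)$ for $z\in Z$, and $C>0$ such that $(x,z)\mapsto\zeta_z(x)$ agrees on $[0,1]\times Z$ with a real analytic map on $(-1,2)\times Z$, and
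\begin{equation}\label{eq:shoot}
\norm{\gamma-\zeta_{z(\gamma)}}_{C^4}\leq C\varepsilon(\gamma)
\end{equation}
for all smooth closed curves $\gamma$ of constant speed that are sufficiently close to $\hat\gamma$ in $C^4$. In particular, $\zeta_{\hat z}=\hat\gamma$.
\end{lem}

\begin{proof}
\textit{Step 1: Shooting.}
By the Frenet equations and the definition of $F$, the function $y=(\gamma,\tau,k,\partial_sk)$ with values in $\CC^2\times\RR^2$ satisfies
\[
\partial_xy=L\,G(y,F),\qquad\text{where }\ G(y,c):=\big(y_2,\ iy_3y_2,\ y_4,\ c-\tfrac12y_3^3+\lambda y_3\big).
\]
For $z=(y^0,L,c)\in\RR^8$, let $y_z$ solve $\partial_xy_z=L\,G(y_z,c)$ with $y_z(0)=y^0$, and let $\Gamma_z$ be its first component. As $\hat\gamma$ is stationary, $y_{\hat z}$ is periodic and exists on all of $\RR$. Since $G$ is a polynomial, the theorem on analytic dependence on initial values and parameters shows that $y_z(x)$ is defined, bounded and analytic on $(-1,2)\times Z$ for a small ball $Z$ around $\hat z$.

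Now let $\gamma$ be close to $\hat\gamma$ and take $z=z(\gamma)$, so that $c=F(0)$. The functions $y$ and $y_z$ agree at $x=0$ and stay in a fixed bounded set. Hence $|\partial_x(y-y_z)|\leq C|y-y_z|+C\varepsilon(\gamma)$, and Gronwall's lemma gives $|y-y_z|\leq C\varepsilon(\gamma)$ on $[0,1]$. By the differential equation,
\[
\partial_x\gamma=Ly_2,\qquad\partial_x^2\gamma=iL^2y_3y_2,\qquad\partial_x^3\gamma=L^3(iy_4-y_3^2)y_2,
\]
and $\partial_x^4\gamma$ is a polynomial in $(y,L,F)$. The derivatives of $\Gamma_z$ are the same polynomials evaluated at $(y_z,L,c)$. Therefore $\norm{\gamma-\Gamma_z}_{C^4([0,1])}\leq C\varepsilon(\gamma)$.
\smallskip

\textit{Step 2: Closing up.}
Fix polynomials $b_0,\dots,b_4$ with $b_j^{(l)}(1)-b_j^{(l)}(0)=\delta_{jl}$ for $0\leq j,l\leq4$, for instance by Hermite interpolation. Then
\[
P\Gamma:=\Gamma-\sum_{j=0}^4\big(\Gamma^{(j)}(1)-\Gamma^{(j)}(0)\big)b_j
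\]
defines a bounded linear projection of $C^4([0,1];\RR^2)$ onto $C^4(\sS;\RR^2)$. The curves $\zeta_z:=P\Gamma_z$ have the required analyticity, and \eqref{eq:shoot} follows from Step 1 because $\gamma-\zeta_z=P(\gamma-\Gamma_z)$.
\end{proof}

The curves $\zeta_z$ need not be stationary, have constant speed or enclose the right area. We will use only their analyticity and \eqref{eq:shoot}.

\subsection{A constrained gradient inequality}

We recall the classical inequality of \L ojasiewicz \cite{Lo65}, see also \cite[Theorem 1]{F19}. It is trivial if $\nabla f(\hat z)\neq0$.

\begin{thm}[\L ojasiewicz]\label{thm:classical}
Let $f$ be a real analytic function near $\hat z\in\RR^d$. Then there are $p\in(1,2]$ and $C>0$ such that $|f(z)-f(\hat z)|\leq C|\nabla f(z)|^p$ for all $z$ near $\hat z$.
\end{thm}

From it we deduce our substitute for the constrained inequality of \cite[Section 6.2]{L24}.

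\begin{thm}\label{thm:loja}
Let $\hat\gamma$ be a stationary curve of constant speed. There are $p\in(1,2]$ and $C,\rho>0$ such that
\[
|\sE_\lambda(\gamma)-\sE_\lambda(\hat\gamma)|\leq C\,\sD(\gamma)^p
\]
for all smooth closed curves $\gamma$ of constant speed with $\sA(\gamma)=\sA(\hat\gamma)$ and $\norm{\gamma-\hat\gamma}_{C^4}<\rho$.
\end{thm}

\begin{proof}
With $\zeta_z$ from Lemma \ref{lem:shoot} and $z_8$ the last coordinate of $z$, define
\[
J_c(\zeta):=\sE_\lambda(\zeta)+c\big(\sA(\zeta)-\sA(\hat\gamma)\big),\qquad f(z):=J_{z_8}(\zeta_z).
\]
For $z$ near $\hat z$ the curve $\zeta_z$ is regular, so $f(z)$ is the integral over $[0,1]$ of an analytic function of $(x,z)$. Thus $f$ is analytic near $\hat z$, and $f(\hat z)=\sE_\lambda(\hat\gamma)$.

Fix a ball $U\subset C^4(\sS;\RR^2)$ around $\hat\gamma$ on which $|\partial_x\zeta|$ is bounded away from zero. On $U$, the area is Lipschitz. So is the map $\zeta\mapsto F_\zeta\in C^0$, because $F_\zeta$ is a polynomial in $|\partial_x\zeta|^{-1},\partial_x\zeta,\dots,\partial_x^4\zeta$. Let $\gamma$ be as in the statement, and write $z=z(\gamma)$, $c=z_8=F_\gamma(0)$ and $\varepsilon=\varepsilon(\gamma)$. If $\rho$ is small, then $\varepsilon\leq1$, $z$ is close to $\hat z$, and $\gamma,\zeta_z\in U$. By \eqref{eq:shoot}, every $\zeta$ on the line segment from $\gamma$ to $\zeta_z$ satisfies $\norm{F_\zeta-c}_{C^0}\leq C\varepsilon$. For these $\zeta$, \eqref{eq:var} gives
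\begin{equation}\label{eq:small}
|J_c'(\zeta)Y|=\Big|\int_\sS(F_\zeta-c)\langle Y,\nu_\zeta\rangle\dd s_\zeta\Big|\leq C\varepsilon\norm Y_{C^0}\qquad\text{for all }Y\in C^4(\sS;\RR^2).
\end{equation}

We use this estimate twice. First, $J_c(\gamma)=\sE_\lambda(\gamma)$ by the area constraint, so integrating \eqref{eq:small} along the segment, with $Y=\zeta_z-\gamma$, yields
\[
|\sE_\lambda(\gamma)-f(z)|\leq C\varepsilon^2 .
\]
Second, the chain rule and the area constraint give
\[
\partial_{z_j}f(z)=J_c'(\zeta_z)\,\partial_{z_j}\zeta_z+\delta_{j8}\big(\sA(\zeta_z)-\sA(\gamma)\big),\qquad j=1,\dots,8,
\]
so $|\nabla f(z)|\leq C\varepsilon$ by \eqref{eq:small} and \eqref{eq:shoot}. With Theorem \ref{thm:classical}, we conclude that
\[
|\sE_\lambda(\gamma)-\sE_\lambda(\hat\gamma)|\leq C\varepsilon^2+|f(z)-f(\hat z)|\leq C\varepsilon^p .
\]
The claim follows from \eqref{eq:epsD}.
\end{proof}

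\subsection{Proof of full convergence}

Together with Section \ref{sec:short} and Theorem \ref{thm:global}, the following result completes the proof of Theorem \ref{thm:main}.

\begin{thm}[Convergence]
If $\lambda>0$, the normalized solution $\gamma(t)$ converges smoothly, as $t\to\infty$, to a stationary curve with the same signed area and rotation index as $\gamma_0$.
\end{thm}

\begin{proof}
Let $E_\infty=\lim_{t\to\infty}\sE_\lambda(\gamma(t))$, $\eta(t)=\sE_\lambda(\gamma(t))-E_\infty$ and $D(t)=\sD(\gamma(t))$. By \eqref{eq:decay}, $\eta$ decreases to zero and $\dot\eta=-D^2$.
\smallskip

\textit{Step 1: The gradient inequality along the flow.}
We claim that there is an integer $n\geq2$ such that
\begin{equation}\label{eq:orbit}
\eta(t)^{1-1/n}\leq D(t)\qquad\text{for all }t\geq n.
\end{equation}
Otherwise, for every $n\geq2$ there is $t_n\geq n$ with $D(t_n)<\eta(t_n)^{1-1/n}$. Then $\eta(t_n)>0$ and $D(t_n)\to0$. By Theorem \ref{thm:global} and the Arzel\`a--Ascoli theorem, a subsequence of the translated curves $\gamma(t_n)-\gamma(t_n,0)$ converges smoothly to a regular curve $\hat\gamma$ of constant speed. It satisfies $\sD(\hat\gamma)=0$, $\sA(\hat\gamma)=\sA(\gamma_0)$ and $\sE_\lambda(\hat\gamma)=E_\infty$, since these functionals are invariant under translations. For large $n$ in the subsequence, Theorem \ref{thm:loja} gives
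\[
\eta(t_n)\leq CD(t_n)^p\leq C\eta(t_n)^{p(1-1/n)} .
\]
This is impossible, because $0<\eta(t_n)\to0$ and $p(1-1/n)\to p>1$. We fix $n$ as in \eqref{eq:orbit}.
\smallskip

\textit{Step 2: Interpolation.}
Let $w=\partial_sF$, so that $V=L^{-1}\partial_xw$ and $\norm w_0=L^{-1/2}D$. By Theorem \ref{thm:global}, $|\log L|$, $\norm u_0$ and $\norm w_n$ are bounded in time. Hence \eqref{eq:Vh} and \eqref{eq:interp} yield
\begin{equation}\label{eq:speed}
\norm{\partial_t\gamma}_0\leq(1+2\norm u_0)\norm V_0\leq C\norm w_1\leq C\norm w_0^{1-1/n}\norm w_n^{1/n}\leq CD^{1-1/n}.
\end{equation}

\textit{Step 3: Convergence.}
If $\eta$ reaches zero, then $D$ vanishes from that time on, and so does $\partial_t\gamma$ by \eqref{eq:speed}. Otherwise, \eqref{eq:orbit} gives $D^{1+1/n}\geq\eta^{1-1/n^2}>0$ for $t\geq n$, and thus
\[
\norm{\partial_t\gamma}_0\leq C\frac{D^2}{D^{1+1/n}}\leq C\frac{-\dot\eta}{\eta^{1-1/n^2}}=-Cn^2\ddt\eta^{1/n^2}.
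\]
In both cases $\int_0^\infty\norm{\partial_t\gamma}_0\dd t<\infty$, so $\gamma(t)$ converges in $L^2$ to some $\gamma_\infty$. In particular $\norm{\gamma(t)}_0$ is bounded, and by Theorem \ref{thm:global} so is every $\norm{\gamma(t)}_m$. Applying \eqref{eq:interp} to $\gamma(t)-\gamma(t')$ shows that the convergence holds in every $H^m$. The limit is regular by Lemma \ref{lem:length}, and it inherits the area and the rotation index of $\gamma_0$. Finally, $D(t)\to\sD(\gamma_\infty)$ and $\int_0^\infty D^2\dd t<\infty$. Hence $\sD(\gamma_\infty)=0$, which means that $\gamma_\infty$ is stationary.
\end{proof}

\begin{rem}
The assumption $\lambda>0$ was used only to bound the length from above. For $\lambda=0$, the same proof shows that the normalized solution converges smoothly if and only if its length stays bounded.
\end{rem}

\end{document}
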